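\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\sc Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Universal terms in Cartesian differential storage categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cartesian differential categories describe smooth maps directly. Tensor differential categories describe linear maps, and reach the smooth ones through a comonad.

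Blute, Cockett, and Seely showed how to pass from the first description to the second. If the linear maps of a Cartesian differential category are strongly and persistently classified, and linear idempotents split, then the linear maps form a tensor differential category with Seely isomorphisms. Their argument rests on a general theory of storage.

This paper gives a short proof of their theorem from the axioms. The tensor product is the image of an idempotent given by a mixed second derivative of the classifying map. Each structure map is then specified by its value on a single term, and each axiom for the deriving transformation is obtained by differentiating one of these specifications. The argument also shows that the hypothesis of persistence is redundant.
\end{abstract}

\section{Introduction}

Girard's linear logic \cite{Girard} treats a general map out of $A$ as a linear map out of a second object $S(A)$. Ehrhard and Regnier \cite{ER} brought differentiation into this picture, and Blute, Cockett, and Seely subsequently gave it two categorical forms. In a tensor differential category \cite{BCS06} the maps are linear, $S$ is a comonad, and differentiation is carried by a transformation $d\colon A\ox S(A)\to S(A)$. In a Cartesian differential category \cite{BCS09} the maps are smooth and differentiation is an operation on them. The coKleisli construction leads from the first form to the second.

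The main theorem of \cite{BCS15} leads back. Suppose that a Cartesian differential category has maps $\varphi\colon A\to S(A)$ which classify its linear maps, in a sense recalled below, and that its linear idempotents split. Then its linear maps carry a tensor product, a coalgebra modality with Seely isomorphisms, and a deriving transformation which satisfies the interchange rule.

The proof in \cite{BCS15} first develops a theory of storage in which no derivative is assumed. There $S$ is shown to be a strong commutative monad, linearity is expressed through its strength, and the tensor product is identified as a coequalizer, whose compatibility with linear parameters needs a separate argument. A codereliction is used to split this coequalizer. Finally, $d$ is assembled from the codereliction and the monoidal structure of the monad, and its axioms are checked by calculation, with further lemmas for the product and interchange rules. The theory of storage has its own interest, but the theorem can be reached without it.

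Our purpose is to give such a direct proof. It helps to think of $\varphi(x)$ as the Dirac distribution at $x$. A linear map out of $S(A)$ can be defined, and recognized, by its value on $\varphi(x)$, and we call a term with this property \emph{universal}. The proof has three steps. First, because mixed partial derivatives commute, extension along any universal term preserves linearity in parameters. This is the ``persistence'' which \cite{BCS15} assumes for $S$ and proves for $\ox$. Second, differentiating $\varphi(x,y)$ at the origin, once in each variable, gives an idempotent whose image is the tensor product; tensors of universal terms are then universal. Third, we let $d$ send $v\ox\varphi(x)$ to the derivative of $\varphi$ at $x$ in the direction $v$. The five axioms for $d$ are then the derivatives of the equations which define the counit, the dereliction, the comultiplication, the map $\delta$ of the comonad, and $d$ itself.

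Several ingredients have a history. Testing equations against universal maps is a technique of \cite{BCS15}. Our idempotent corresponds, under the Seely isomorphism, to the one split there, and our definition of $d$ appears there as a derived formula. Calculation with variables goes back to the term logic of \cite{BCS09}, and linearization by differentiating at zero is studied by Cockett and Lemay \cite{CL}. Obtaining a monoidal category from universal multilinear maps which compose is the method of representable multicategories \cite{Hermida}; for mixed linear and non-linear variables see Benton \cite{Benton} and Shulman \cite{Shulman}. Differential structure is computed on Dirac distributions, or their algebraic analogues, in the concrete models of \cite{BET,CM}.

Later work on the relation between the two kinds of differential category has taken other directions. Garner and Lemay \cite{GL} embed every small Cartesian differential category in the coKleisli category of a tensor differential category. Ikonicoff and Lemay \cite{IL} differentiate $\varphi$ to describe comonads with a Cartesian differential coKleisli category, without a tensor product. Kerjean, Maestracci, and Rogers \cite{KMR} and Koleilat \cite{Koleilat} obtain differential structure from the unit of a linear-non-linear adjunction, with the tensor product given in advance. We know of no proof of the theorem other than the original one.

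Section \ref{cdc} derives the few rules of calculus that we need. Section \ref{storage} introduces universal terms and constructs the tensor product. Section \ref{tensor} supplies the remaining structure and ends with the main result, Theorem \ref{main}. Only definitions are taken from the literature, and these are recalled. Our terminology is that of the arXiv version of \cite{BCS15}; elsewhere ``monoidal'' is often used in place of ``tensor''.

\section{Cartesian differential categories}\label{cdc}

We begin by writing the axioms of a Cartesian differential category with variables. We then collect their consequences for linear maps in one lemma, and settle what it should mean for a linear idempotent to split.

\subsection{Terms and partial derivatives}

Composition is written in diagrammatic order, so $fg$ is $f$ followed by $g$. In a category with finite products, a {\bf term} of type $B$ in distinct variables $x_1:A_1,\dots,x_n:A_n$ is simply a map $A_1\x\cdots\x A_n\to B$. The variables are the projections, $(s,t)$ is a pairing, $()$ is the map to the terminal object $\one$, and $f(t)$ is the composite $tf$. Thus $(fg)(t)=g(f(t))$.

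Substitution, written $t[s/x]$, is precomposition, and so are the reordering of variables and the addition of unused ones. An equation between terms is therefore an equation between maps, and it survives substitution. A variable of product type can be exchanged for a tuple of variables. The letter $c$ always denotes a tuple of variables, possibly empty, which serve as parameters.

A {\bf Cartesian left additive category} has finite products and a commutative monoid structure on each hom-set, such that substitution preserves sums and zero, and tuples are added componentwise.

\begin{definition}
A {\bf Cartesian differential category} is a Cartesian left additive category in which each $f\colon A\to B$ is assigned a map $D[f]\colon A\x A\to B$, subject to:
\begin{enumerate}[{\bf [CD.1]}]
\item $D[f+g]=D[f]+D[g]$ and $D[0]=0$;
\item $D[f](u+v,x)=D[f](u,x)+D[f](v,x)$ and $D[f](0,x)=0$;
\item $D[\pi](v,x)=\pi(v)$ when $\pi$ is an identity or a projection;
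\item $D[\langle f,g\rangle]=\langle D[f],D[g]\rangle$;
\item $D[fg](v,x)=D[g](D[f](v,x),f(x))$;
\item $D[D[f]]((u,0),(v,x))=D[f](u,x)$;
\item $D[D[f]]((0,u),(v,x))=D[D[f]]((0,v),(u,x))$.
\end{enumerate}
\end{definition}

In \cite{BCS15} the last axiom allows an arbitrary term in place of $0$; we need only the case shown. From now on $\X$ is a Cartesian differential category.

Let $t$ be a term in the variables $\vec x$, let $x$ be one of them, and let $v$ be a new variable of the same type. Write $\vec v$ for the tuple with $v$ in the position of $x$ and $0$ elsewhere. The {\bf partial derivative} of $t$ is
\[ \partial_x^v t = D[t](\vec v,\vec x). \]
Abbreviate $\partial_x^v$ to $\partial$. By {\bf [CD.1]} and {\bf [CD.3]}--{\bf [CD.5]}, $\partial$ sends $x$ to $v$ and the other variables to $0$, preserves sums, zero and tuples, and obeys the chain rule
\begin{equation}\label{chain}
\partial f(t)=D[f](\partial t,t).
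\end{equation}
Taking $t$ in (\ref{chain}) to be a tuple of variables shows that reordering variables, or adding unused ones, does not affect $\partial$. With {\bf [CD.2]} it also shows that $\partial s=0$ when $s$ does not involve $x$. For such $s$ we get $\partial f(s,x)=D[f]((0,v),(s,x))$, so $\partial$ commutes with substituting $s$ for variables other than $x$.

\subsection{Linear maps}

A term $t$ is {\bf linear in $x$} if $\partial_x^v t=t[v/x]$. A map $f$ is {\bf linear} if $f(x)$ is linear in $x$, and {\bf bilinear} if $f(x,y)$ is linear in $x$ and in $y$. These are the differential notions of linearity used in \cite{BCS15}.

\begin{lemma}\label{calc}
Let $\partial=\partial_x^v$.
\begin{enumerate}[(i)]
\item Suppose that $h(c,y)$ is linear in $y$. Then it preserves sums and zero in $y$. If $s$ does not involve $x$, then $\partial h(s,t)=h(s,\partial t)$; in particular $h(s,t)$ is linear in $x$ whenever $t$ is.
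\item If $h$ is bilinear, then $\partial h(s,t)=h(\partial s,t)+h(s,\partial t)$ for all $s$ and $t$.
\item $\partial_x^v t$ is linear in $v$.
\item $\partial_y^u\partial_x^v t=\partial_x^v\partial_y^u t$ for any variables $x,y$ of $t$, equal or not. If $x\neq y$ and $t$ is linear in $x$, then so is $\partial_y^u t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}[(i)]
\item The hypothesis reads $h(c,w)=D[h]((0,w),(c,y))$, and the right side is additive in $w$ by {\bf [CD.2]}. Substituting $s,t,\partial t$ for $c,y,w$ gives $h(s,\partial t)=D[h]((0,\partial t),(s,t))$, which is $\partial h(s,t)$ by (\ref{chain}).
\item By (\ref{chain}) and {\bf [CD.2]}, $\partial h(s,t)=D[h]((\partial s,0),(s,t))+D[h]((0,\partial t),(s,t))$. Evaluate each summand as in (i).
\item By (\ref{chain}) and {\bf [CD.6]}, $\partial_v^u\partial_x^v t=D[D[t]]((\vec u,0),(\vec v,\vec x))=D[t](\vec u,\vec x)=\partial_x^u t$, where $\vec u$ has $u$ in the position of $x$.
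\item Now let $\vec u$ have $u$ in the position of $y$. By (\ref{chain}), $\partial_y^u\partial_x^v t=D[D[t]]((0,\vec u),(\vec v,\vec x))$, and {\bf [CD.7]} exchanges $\vec u$ with $\vec v$. For the second claim,
$\partial_x^v\partial_y^u t=\partial_y^u(t[v/x])=(\partial_y^u t)[v/x]$.
\end{enumerate}
\vspace{-\baselineskip}
\end{proof}

Identities, projections and zero maps are linear, and so are sums and pairings of linear maps, because $\partial$ preserves sums and tuples. By (i), linear maps compose and are additive. Hence they form a subcategory $\Lin$ which is enriched in commutative monoids and has the finite products of $\X$. We shall use the last clause of (i), which says that linearity survives substitution, without further comment.

\subsection{Linear idempotents}

One could ask that a linear idempotent split in $\X$, or that it split in $\Lin$. In the presence of a derivative there is no difference.

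\begin{lemma}\label{split}
A linear idempotent which splits in $\X$ splits in $\Lin$.
\end{lemma}

\begin{proof}
Let $E=ri$ be linear, with $ir=1$. Put $r'(v)=D[r](v,0)$ and $i'(w)=D[i](w,r(0))$; these are linear by Lemma \ref{calc}(iii). Since $i(r(0))=E(0)=0$, {\bf [CD.5]} gives
\[ i'(r'(v))=D[ri](v,0)=E(v), \qquad r'(i'(w))=D[ir](w,r(0))=w. \]
\vspace{-2\baselineskip}

\end{proof}

\section{Cartesian differential storage categories}\label{storage}

The hypothesis of the main theorem is a universal property of the term $\varphi(x)$. In this section we formulate that property for an arbitrary term, and show that the terms which have it are closed under a tensor product.

\subsection{Storage and universal terms}

\begin{definition}
The linear maps of $\X$ are {\bf strongly classified} if each object $A$ comes with a map $\varphi\colon A\to S(A)$ such that every $f\colon C\x A\to B$ has exactly one factorization
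\[ \xymatrix{C\x A \ar[rr]^-{f} \ar[d]_{1\x\varphi} && B\\ C\x S(A) \ar@{.>}[urr]_-{f^\sharp}} \]
with $f^\sharp(c,z)$ linear in $z$. The classification is {\bf persistent} if $f^\sharp$ is linear in each of the parameters $c$ in which $f$ is linear. When both conditions hold, $\X$ is a {\bf Cartesian differential storage category}.
\end{definition}

\begin{definition}
Let $p$ be a term of type $P$ with a chosen set of {\bf marked} variables, in each of which it is linear. Call a term {\bf admissible} for $p$ if it is linear in each marked variable. Then $p$ is {\bf universal} if, for every admissible $t$ in the variables of $p$ and any further variables $c$, there is exactly one term $h(c,z)$ which is linear in $z:P$ and satisfies $h(c,p)=t$. We call $h$ the {\bf extension} of $t$ along $p$.
\end{definition}

A single marked variable is universal. Strong classification says precisely that $\varphi(x)$, with $x$ unmarked, is universal. In particular, so are $\varphi(x,y)$ and the term without variables
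\[ \ast=\varphi(()) \quad\mbox{of type}\quad \top=S(\one). \]

If $h(c,z)$ is linear in $z$, then $h(c,p)$ is admissible. So a universal term $p$ can be used in three ways.
\begin{enumerate}[{\bf [U.1]}]
\item An equation $h(p)=t$, with $t$ an admissible term in the variables of $p$, defines a linear map $h$.
\item Two terms which are linear in $z$, and agree when $p$ is put for $z$, are equal.
\item If $q$ is also universal, with the same variables and marks, then the linear map sending $p$ to $q$ is invertible. Its inverse sends $q$ to $p$, by {\bf [U.1]} and {\bf [U.2]}.
\end{enumerate}

\begin{lemma}\label{persist}
Let $h$ be the extension of $t$ along a universal term $p$. If $t$ is linear in a parameter $y$, then so is $h$.
\end{lemma}

\begin{proof}
Both $\partial_y^u h$ and $h[u/y]$ are linear in $z$, the former by Lemma \ref{calc}(iv). As $p$ does not involve $y$, putting $p$ for $z$ turns them into $\partial_y^u t$ and $t[u/y]$. These are equal, so {\bf [U.2]} gives $\partial_y^u h=h[u/y]$.
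\end{proof}

In particular every strong classification is persistent.

\subsection{Tensor representation}

From here on we assume that the linear maps of $\X$ are strongly classified and that its linear idempotents split.

\begin{proposition}\label{rep}
For all objects $A$ and $B$ there are an object $A\ox B$ and a universal term $x\ox y$ of that type, with $x:A$ and $y:B$ both marked.
\end{proposition}

\begin{proof}
Define $\beta\colon A\x B\to S(A\x B)$ by
\[ \beta(u,v)=\bigl(\partial_x^u\partial_y^v\varphi(x,y)\bigr)[0/x,0/y]. \]
It is bilinear by Lemma \ref{calc}(iii) and (iv). Let $f(c,x,y)$ be linear in $x$ and in $y$, and let $f^\sharp$ be its extension along $\varphi(x,y)$. By Lemma \ref{calc}(i), $f^\sharp$ passes through both derivatives, so
\begin{equation}\label{key}
f^\sharp(c,\beta(u,v))=\bigl(\partial_x^u\partial_y^v f(c,x,y)\bigr)[0/x,0/y]=f(c,u,v).
\end{equation}

The linear map $E=\beta^\sharp$ sends $\varphi(x,y)$ to $\beta(x,y)$, and it fixes $\beta(x,y)$ by (\ref{key}). Hence $EE=E$ by {\bf [U.2]}. By Lemma \ref{split} there are linear maps $r\colon S(A\x B)\to A\ox B$ and $i\colon A\ox B\to S(A\x B)$ with $ri=E$ and $ir=1$. Put
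\[ x\ox y=r(\beta(x,y))=r(\varphi(x,y)). \]
The two expressions agree because $Er=r$, and the first shows that the term is bilinear.

For $f$ as above, $f^\sharp(c,i(z))$ is linear in $z$. Since $i(x\ox y)=\beta(x,y)$, it is an extension of $f$ along $x\ox y$ by (\ref{key}). If $h(c,z)$ is any such extension, then $h(c,r(w))$ extends $f$ along $\varphi(x,y)$, and so equals $f^\sharp(c,w)$. Putting $i(z)$ for $w$ gives $h(c,z)=f^\sharp(c,i(z))$.
\end{proof}

For terms $s$ and $t$ we write $s\ox t$ for the result of substituting them in $x\ox y$.

\begin{proposition}\label{compose}
If $p$ and $q$ are universal and have no variable in common, then $p\ox q$ is universal, with the marks of $p$ and $q$.
\end{proposition}

\begin{proof}
The term $p\ox q$ is linear in each marked variable, since $x\ox y$ is bilinear. Let $t$ be admissible. Extend $t$ along $q$, obtaining a term linear in a new variable $y$. By Lemma \ref{persist} this term is admissible for $p$, and its extension along $p$ is linear both in a new variable $x$ and in $y$. Extending once more, along $x\ox y$, gives $h$ with $h(c,p\ox q)=t$.

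Suppose that $h'$ is another extension of $t$. Applying {\bf [U.2]} to $q$, to $p$, and to $x\ox y$ gives in turn $h(c,p\ox y)=h'(c,p\ox y)$, then $h(c,x\ox y)=h'(c,x\ox y)$, and then $h=h'$.
\end{proof}

Consequently every term built with $\ox$ from marked variables, from $\ast$, and from terms $\varphi(x)$ with $x$ unmarked, is universal, provided that no variable is repeated. Nothing else about the construction of $A\ox B$ will be needed.

\section{Tensor storage differential categories}\label{tensor}

We now equip $\Lin$ with its structure: first the tensor product and the modality, then the deriving transformation. Every map is defined by {\bf [U.1]} and every equation is proved by {\bf [U.2]}. In the universal terms used below, a variable is marked unless it occurs inside $\varphi$. The letters $f,g,h$ denote linear maps unless we say otherwise.

\subsection{Tensor storage}

A symmetric monoidal category is {\bf additive} if it is enriched in commutative monoids and $\ox$ preserves sums and zero in each argument.

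\begin{proposition}\label{smc}
$(\Lin,\ox,\top)$ is an additive symmetric monoidal category.
\end{proposition}

\begin{proof}
Define the tensor of maps and the structural maps by
\begin{gather*}
(f\ox g)(x\ox y)=f(x)\ox g(y),\qquad \alpha((x\ox y)\ox z)=x\ox(y\ox z),\\
\sigma(x\ox y)=y\ox x,\qquad \lambda(\ast\ox x)=x,\qquad \rho(x\ox\ast)=x.
\end{gather*}
The maps $\alpha,\sigma,\lambda,\rho$ are invertible by {\bf [U.3]}. For each required equation, the table gives a universal term and the value which both sides take on it.
\[
\begin{array}{l|l|l}
\mbox{equation} & \mbox{universal term} & \mbox{common value}\\ \hline
1\ox1=1,\ \ \sigma\sigma=1 & x\ox y & x\ox y\\
(f\ox g)(f'\ox g')=ff'\ox gg' & x\ox y & f'(f(x))\ox g'(g(y))\\
\mbox{naturality of }\alpha & (x\ox y)\ox z & f(x)\ox(g(y)\ox h(z))\\
\mbox{naturality of }\sigma & x\ox y & g(y)\ox f(x)\\
\mbox{naturality of }\lambda,\ \rho & \ast\ox x,\ \ x\ox\ast & f(x)\\
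\mbox{pentagon} & ((w\ox x)\ox y)\ox z & w\ox(x\ox(y\ox z))\\
\mbox{triangle} & (x\ox\ast)\ox y & x\ox y\\
\mbox{hexagon} & (x\ox y)\ox z & y\ox(z\ox x)\\
(f+g)\ox h=f\ox h+g\ox h & x\ox y & f(x)\ox h(y)+g(x)\ox h(y)\\
0\ox h=0 & x\ox y & 0
\end{array}
\]
The last two rows use the additivity in Lemma \ref{calc}(i). Additivity in the other argument follows by symmetry.
\end{proof}

A {\bf coalgebra modality} is a comonad $(S,\delta,\epsilon)$ with a natural cocommutative comonoid structure $(\Delta,e)$ on the objects $S(A)$, for which $\delta$ is a comonoid map. In the presence of finite products it has {\bf storage maps}
\[ s_2=\Delta(S(\pi_0)\ox S(\pi_1))\colon S(A\x B)\to S(A)\ox S(B),\qquad s_0=e\colon S(\one)\to\top. \]
When these are invertible they are the Seely isomorphisms, and one has a {\bf tensor storage category}.

\begin{proposition}\label{seely}
$\Lin$ is a tensor storage category, with structure defined by
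\begin{gather*}
S(f)(\varphi(x))=\varphi(f(x)),\qquad \epsilon(\varphi(x))=x,\qquad \delta(\varphi(x))=\varphi(\varphi(x)),\\
\Delta(\varphi(x))=\varphi(x)\ox\varphi(x),\qquad e(\varphi(x))=\ast.
\end{gather*}
\end{proposition}

\begin{proof}
Write $\varphi^n$ for the iterates of $\varphi$. All the axioms of a coalgebra modality are tested on $\varphi(x)$:
\[
\begin{array}{l|l}
\mbox{equation} & \mbox{common value on }\varphi(x)\\ \hline
S(1_A)=1,\ \ \delta\epsilon=1=\delta S(\epsilon) & \varphi(x)\\
S(fg)=S(f)S(g) & \varphi(g(f(x)))\\
S(f)\epsilon=\epsilon f & f(x)\\
S(f)\delta=\delta S(S(f)) & \varphi^2(f(x))\\
\delta\delta=\delta S(\delta) & \varphi^3(x)\\
S(f)\Delta=\Delta(S(f)\ox S(f)) & \varphi(f(x))\ox\varphi(f(x))\\
S(f)e=e,\ \ \delta e=e & \ast\\
\Delta(\Delta\ox1)\alpha=\Delta(1\ox\Delta) & \varphi(x)\ox(\varphi(x)\ox\varphi(x))\\
\Delta(e\ox1)\lambda=1=\Delta(1\ox e)\rho & \varphi(x)\\
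\Delta\sigma=\Delta & \varphi(x)\ox\varphi(x)\\
\delta\Delta=\Delta(\delta\ox\delta) & \varphi^2(x)\ox\varphi^2(x)
\end{array}
\]
The map $s_2$ sends $\varphi(x,y)$ to $\varphi(x)\ox\varphi(y)$, and $s_0$ sends $\ast$ to $\ast$. Both are invertible by {\bf [U.3]}.
\end{proof}

\begin{remark}\rm
In \cite{BCS15} tensor storage categories are presented through coherence conditions on the natural map $s_2$ and on $s_0$. These can be read off in the same way. Here $\alpha_\x$ and $\sigma_\x$ are the associativity and symmetry of the product, and $!$ is the map to $\one$.
\[
\begin{array}{l|l|l}
\mbox{equation} & \mbox{universal term} & \mbox{common value}\\ \hline
s_2(s_2\ox1)\alpha=S(\alpha_\x)s_2(1\ox s_2) & \varphi((x,y),z) & \varphi(x)\ox(\varphi(y)\ox\varphi(z))\\
s_2(s_0\ox1)\lambda=S(\pi_1) & \varphi((),x) & \varphi(x)\\
s_2(1\ox s_0)\rho=S(\pi_0) & \varphi(x,()) & \varphi(x)\\
s_2\sigma=S(\sigma_\x)s_2 & \varphi(x,y) & \varphi(y)\ox\varphi(x)\\
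\delta S(\langle S(\pi_0),S(\pi_1)\rangle)s_2=s_2(\delta\ox\delta) & \varphi(x,y) & \varphi^2(x)\ox\varphi^2(y)\\
\delta S(!)s_0=s_0 & \ast & \ast
\end{array}
\]
\end{remark}

\subsection{The main theorem}

We come to the theorem of \cite{BCS15}, stated without the hypothesis of persistence.

\begin{theorem}\label{main}
Let $\X$ be a Cartesian differential category whose linear maps are strongly classified and whose linear idempotents split. Then $\Lin$ is a tensor storage differential category, and the interchange rule holds in it.
\end{theorem}

To spell out the conclusion, let $\tau=\alpha^{-1}(\sigma\ox1)\alpha$, which sends $x\ox(y\ox z)$ to $y\ox(x\ox z)$. A {\bf tensor storage differential category} is an additive tensor storage category with a {\bf deriving transformation}: a natural map $d\colon A\ox S(A)\to S(A)$ which satisfies the first four of the following rules. The fifth is the {\bf interchange rule}.
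\begin{enumerate}[{\bf [d.1]}]
\item $de=0$;
\item $d\epsilon=(1\ox e)\rho$;
\item $d\Delta=(1\ox\Delta)\alpha^{-1}(d\ox1)+(1\ox\Delta)\tau(1\ox d)$;
\item $d\delta=(1\ox\Delta)\alpha^{-1}(d\ox\delta)d$;
\item $(1\ox d)d=\tau(1\ox d)d$.
\end{enumerate}

\begin{proof}
By Propositions \ref{smc} and \ref{seely}, it remains to supply $d$. Write $\partial=\partial_x^v$ and $p=v\ox\varphi(x)$. The term $p$ is universal, and $\partial\varphi(x)=D[\varphi](v,x)$ is linear in $v$. So we may define $d$ by
\[ d(v\ox\varphi(x))=\partial\varphi(x). \]
For every linear $h$ out of $S(A)$ and every term $t$, Lemma \ref{calc}(i) and the chain rule (\ref{chain}) give
\[ h(d(p))=\partial\, h(\varphi(x)), \qquad \partial\varphi(t)=d(\partial t\ox\varphi(t)). \]
Thus the value of $dh$ on $p$ is found by differentiating the equation which defines $h$. We do this for $S(f)$, $e$, $\epsilon$, $\Delta$ and $\delta$, and conclude each time by {\bf [U.2]}. For naturality,
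\[ S(f)(d(p))=\partial\varphi(f(x))=d\bigl(f(v)\ox\varphi(f(x))\bigr), \]
and this is the value of $(f\ox S(f))d$ on $p$.
\begin{enumerate}[{\bf [d.1]}]
\item $e(d(p))=\partial\ast=0$.
\item $\epsilon(d(p))=\partial x=v=\rho(v\ox\ast)$.
\item By Lemma \ref{calc}(ii),
\[ \Delta(d(p))=\partial\bigl(\varphi(x)\ox\varphi(x)\bigr)=d(p)\ox\varphi(x)+\varphi(x)\ox d(p). \]
This is the value of the right side, since $(1\ox\Delta)\alpha^{-1}$ sends $p$ to $p\ox\varphi(x)$ and $(1\ox\Delta)\tau$ sends $p$ to $\varphi(x)\ox p$.
\item We have
\[ \delta(d(p))=\partial\varphi(\varphi(x))=d\bigl(d(p)\ox\varphi^2(x)\bigr), \]
which is the value of $(d\ox\delta)d$ on $p\ox\varphi(x)$.
\item Here we differentiate the equation which defines $d$. As $d(u\ox z)$ is linear in $z$, the value of $(1\ox d)d$ on the universal term $u\ox(v\ox\varphi(x))$ is
\[ d\bigl(u\ox\partial_x^v\varphi(x)\bigr)=\partial_x^v\, d(u\ox\varphi(x))=\partial_x^v\partial_x^u\varphi(x). \]
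Precomposing with $\tau$ exchanges $u$ and $v$, which leaves this value unchanged by Lemma \ref{calc}(iv).
\end{enumerate}
\vspace{-\baselineskip}
\end{proof}

The category we started from can be recovered, together with its derivative.

\begin{corollary}
The assignment $f\mapsto f^\sharp$ identifies $\X$ with the coKleisli category of $S$ on $\Lin$, and $D[f]^\sharp=s_2(\epsilon\ox1)\,d\,f^\sharp$ for every map $f$ of $\X$.
\end{corollary}

\begin{proof}
The assignment is a bijection $\X(A,B)\to\Lin(S(A),B)$, and $1^\sharp=\epsilon$. For arbitrary composable $f$ and $g$, both $(fg)^\sharp$ and $\delta S(f^\sharp)g^\sharp$ send $\varphi(x)$ to $g(f(x))$. Both sides of the stated equation send $\varphi(v,x)$ to $\partial_x^v f(x)$.
\end{proof}

\begin{remark}\rm
The only idempotents we had to split were the maps $E$ of Proposition \ref{rep}, and their splitting is necessary for bilinear maps to be represented. Indeed, given a universal term $x\ox y$, define linear maps by $r(\varphi(x,y))=x\ox y$ and $i(x\ox y)=\beta(x,y)$. Then $ri=E$ by {\bf [U.2]}. Equation (\ref{key}) gives $r(\beta(x,y))=x\ox y$, and so $ir=1$.
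\end{remark}

\end{document}
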